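\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
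\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\CT}{CT}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Hodge theory of rigid $G$-local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any simple group $G$, we compute the Hodge numbers of rigid $G$-local systems on a punctured projective line directly from the local monodromies, provided that the closures of the local classes contain no reducible tuple. When one local monodromy is regular we prove, without this proviso, an analogue for $G$ of the Corti--Golyshev formula, and we make it explicit for a family of $E_8$-local systems.
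\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
An irreducible rigid local system on a punctured projective line, with quasi-unipotent local monodromies, underlies a polarized variation of complex Hodge structure \cite{Sim90}. For the group $\mathrm{GL}_N$, Dettweiler and Sabbah \cite{DS} computed its Hodge data by following them through Katz's algorithm \cite{Katz}. From their formulas Fedorov \cite{Fed} deduced the Hodge numbers of hypergeometric equations, which had been conjectured by Corti and Golyshev \cite{CG}.

For another simple group $G$ the same question has remained open. Rigid $G$-local systems provide motives with exceptional Galois groups \cite{DR,Yun}, and they are all of geometric origin \cite{Fae}, but no analogue of Katz's algorithm is available. Already the second $G_2$-example of \cite{DS} needs a separate argument. To our knowledge, Hodge numbers have been obtained only for systems that can be assembled from convolutions and tensor operations, or when the unipotent part of a local monodromy forces them.

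In this article we compute Hodge numbers without any convolution. To the local monodromy classes and a representation $R$ we attach an explicit series $Z_k(R)$, a sum over the coroot lattice of constant terms of products of Hall--Littlewood type. For a physically rigid system $\sigma$ we prove (Theorem \ref{th:A}, Corollary \ref{cor:A}) that
\[
\sum_p h^p(R_\sigma)\,q^p=Z_k(R)/Z_k(\CC).
\]
The main hypothesis is that the closures of the local classes contain no reducible tuple with product one. It holds for every rigid local system in the sense of Katz, where the formula replaces the recursion of \cite{DS} by a closed expression. It holds for all $G$ when the eigenvalues are generic.

When one local monodromy is regular, this hypothesis is not needed and the answer is piecewise elementary. Write its semisimple part as $\exp(-2\pi i\alpha)$, and set $b(x)=x-\lfloor x\rfloor-\frac12$. The local system deforms with $\alpha$, and its Hodge cocharacter is (Theorem \ref{th:B})
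\[
\mu(\alpha)=\sum_{\beta>0}b\big((\beta,\alpha)\big)\beta^\vee-\sum_jc_j\,b\big((\nu_j,\alpha)-\gamma_j\big)\nu_j .
\]
The second sum is over the families of hyperplanes along which irreducibility is lost. The numbers $c_j$ are positive and satisfy a quadratic identity. For hypergeometric equations this is the Corti--Golyshev formula. For physically rigid families of type $E_6$, $E_7$, $E_8$ with central centralizer, the quadratic identity leaves only a short list of possible formulas (Proposition \ref{prop:E}). We do not treat rigid data which have no regular class and also admit a reducible tuple.

As an application, we deform Yun's $E_8$-local system in eight parameters and determine its Hodge cocharacter at all regular semisimple parameters of finite order. One member of the family has Zariski dense monodromy, rational traces and adjoint Hodge numbers $(14,64,92,64,14)$. Its Hodge filtration is the shortest nontrivial one that $E_8$ allows.

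The first formula is proved by the method of Teleman \cite{Tel} and Teleman--Woodward \cite{TW}, which Halpern-Leistner \cite{HL} and Andersen--Gukov--Pei \cite{AGP} used to obtain the Verlinde formula for Higgs bundles. We adapt it to arbitrary local monodromy. For $\mathrm{SL}_2$ and three punctures, Gukov and Pei \cite{GP} had observed that the index is a monomial. The second formula rests on a convexity property related to Simpson's filtration \cite{Sim10,CW}. Our quadratic identity has the same shape as the matching of flavour central charges for free fixtures in \cite{CD}.

\section{Preliminary results}

\subsection{Local data of a $G$-local system}\label{ss:local}
Let $G$ be a simply connected, almost simple complex group of rank $r$. The case of a reductive group reduces to this one, since the Hodge cocharacter is only defined modulo the centre and the fundamental group is free. We fix $T\subset B\subset G$, with roots $\Phi$, simple roots $\beta_j$, fundamental weights $\omega_j$, Weyl group $W$ and coroot lattice $Q^\vee\subset\ft_\QQ$. The half sums of positive roots and coroots are $\rho,\rho^\vee$. We identify $\ft_\QQ$ with its dual by the invariant form for which long roots have square length $2$. Then $Q^\vee$ lies in the root lattice, and
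\[
\sum_{\beta>0}(\beta,x)\beta=h^\vee x,\qquad\sum_{\beta>0}(\beta,x)\beta^\vee=hx,
\]
where $h,h^\vee$ are the Coxeter and dual Coxeter numbers. We set $t_\alpha=\exp(-2\pi i\alpha)$, and we call $\alpha$ \emph{regular} if $(\beta,\alpha)\notin\ZZ$ for all roots $\beta$.

Let $x_1,\dots,x_n\in\PP^1$ be distinct ($n\geq3$), and let $C_1,\dots,C_n$ be quasi-unipotent conjugacy classes. A \emph{solution} is a tuple in $\prod C_i$ with product one, up to conjugacy, that is, a $G$-local system with these local monodromies. A \emph{weak solution} is such a tuple in $\prod\overline C_i$. A tuple $\sigma$ is \emph{irreducible} if it lies in no proper parabolic subgroup. Its centralizer $A_\sigma$ is then finite, and for an irreducible solution
\begin{equation}\label{eq:euler}
\dim H^1(\PP^1,j_*\fg_\sigma)=\sum_i\dim C_i-2\dim G.
\end{equation}
We call $\sigma$ \emph{rigid} if this number is zero.

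\begin{assumption}\label{ass}
We have $\sum_i\dim C_i=2\dim G$, and every weak solution is irreducible.
\end{assumption}

By \eqref{eq:euler}, every weak solution is then a rigid solution. The second condition holds if $\sum_i(w_i\omega_j,\alpha_i)\notin\ZZ$ for all $j$ and all $w_i\in W$, with $\alpha_i$ as below. For $G=\mathrm{SL}_N$ the assumption holds as soon as there is an irreducible rigid solution $V$. Indeed, a weak solution $V'$ satisfies $\chi(\PP^1,j_*(V^\vee\otimes V'))\geq2$, hence $V'\simeq V$.

The class $C_i$ contains an element $t_{\alpha_i}\exp N_i$, where $\alpha_i\in\ft_\QQ$ lies in the closed fundamental alcove and $N_i$ is nilpotent in the Lie algebra $\fm_i$ of the centralizer $M_i$ of $t_{\alpha_i}$. Let $O_i$ be the $M_i$-orbit of $N_i$. The connected group $M_i$ has a Borel subgroup $B_i$, with nilradical $\fn_i$, whose roots are
\[
\Phi_i^+=\{\beta>0:(\beta,\alpha_i)=0\}\cup\{\beta<0:(\beta,\alpha_i)=-1\}.
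\]
Let $H_i\in\ft$ be the $\Phi_i^+$-dominant Jacobson--Morozov element of $O_i$, and set
\[
S_i=\{\beta\in\Phi_i^+:(\beta,H_i)\leq1\},\qquad\fu_i=\bigoplus_{\beta\in\Phi_i^+\setminus S_i}\fg_\beta .
\]
The proper map $\pi_i:M_i\times^{B_i}\fu_i\to\fm_i$ has image $\overline O_i$, and over $O_i$ it is a bundle of flag varieties. We fix $m\geq1$ with $m\alpha_i\in Q^\vee$ for all $i$.

\subsection{A quick review of Higgs bundles on an orbifold line}\label{ss:higgs}
Let $X$ be the root stack of $\PP^1$ of order $m$ at the points $x_i$, and let $D$ be the reduced divisor above these points. The line bundle $\Omega=K_X(D)$ is the pull-back of $\cO_{\PP^1}(n-2)$. A $G$-bundle $E$ on $X$ has \emph{type $\alpha$ at $x$} if, formally near $x$, it is induced from the $T$-bundle $\cO(\alpha x)$. Bundles of given types are torsors under a parahoric group scheme on $\PP^1$ \cite{BS}, so $m$ may be replaced by a multiple. A \emph{Higgs bundle} is a pair $(E,\theta)$, where $E$ has type $\alpha_i$ at $x_i$ and $\theta\in H^0(X,\fg_E\otimes\Omega)$. The fibre of $E$ at $x_i$ reduces canonically to $M_i$, and the residue of $\theta$ is a point of $[\fm_i/M_i]$.

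A \emph{filtration} $F$ of $E$ consists of a dominant $\eta\in\ft_\QQ$ and a reduction of $E$ to the parabolic subgroup $P(\eta)\supset B$. It is determined by its generic fibre. It induces decreasing $\QQ$-indexed filtrations on the associated vector bundles, and its \emph{degree} is
\[
d(F)=\frac1{2h^\vee}\sum_pp\deg\gr^p_F\fg_E=\frac1{2h^\vee}\int_\RR\deg F^p\fg_E\,dp .
\]
For $\eta=\omega_j$ this is the degree of the line bundle attached to $\omega_j$. We call $F$ \emph{invariant} if $\theta\in F^0$, and \emph{transversal} if $\theta\in F^{-1}$. In the latter case $\gr_FE$ carries a Higgs field of degree $-1$. The Higgs bundle is stable (resp.\ semistable) if $d(F)<0$ (resp.\ $\leq0$) for every nontrivial invariant $F$. It suffices to test $\eta=\omega_j$.

We use three standard facts. Write $X=[Y/\Gamma]$, with $Y$ a smooth projective curve and $\Gamma$ finite. Statements proved for curves are applied to $\Gamma$-equivariant objects on $Y$.

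\begin{enumerate}
\item[(A)] \cite{Sim90,BGM}. Polystable Higgs bundles with residues in the orbits $O_i$ correspond bijectively to solutions with reductive Zariski closure. Automorphism groups are preserved, and stable Higgs bundles correspond to irreducible solutions. A grading of $E$ for which $\theta$ has degree $-1$ corresponds to a polarized variation of Hodge structure, whose Hodge bundles are the graded pieces.
\item[(B)] \cite{DP,BP,GN}, \cite[\S1]{HL}. Every Higgs bundle has a unique invariant filtration, of type $\xi$ say, whose Levi quotient is semistable and in which each character $\chi$ of $P(\xi)$ has degree $(\chi,\xi)$. The pieces $\gr^c\fg_E$ are semistable of slope $c$. The loci $\{|\xi|\leq c\}$ are open and quasi-compact. The stack $\cS_\xi$ of Higgs bundles with such a filtration is a closed substack of $\{|\xi'|\leq|\xi|\}$.
\item[(C)] \cite{AHH}. Stable Higgs bundles form a separated Deligne--Mumford stack. A family over a discrete valuation ring with semistable generic fibre can be modified, after a finite extension, so that its special fibre is semistable.
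\end{enumerate}

\begin{lemma}\label{lem:res}
On the stable locus, the residue map to $\prod_i[\fm_i/M_i]$ is smooth of relative dimension $(n-2)\dim G$.
\end{lemma}

\begin{proof}
The relative tangent complex is $R\Gamma\big(\fg_E(-D)\to\fg_E\otimes K_X\big)[1]$. The obstruction space is Serre dual to $\mathbb H^0(\fg_E\to\fg_E\otimes\Omega)$, which vanishes by stability. The dimension follows from Riemann--Roch.
\end{proof}

\subsection{Hodge data of a rigid $G$-local system}\label{ss:hodge}
Let $\sigma$ be a rigid solution, with Higgs bundle $(E,\theta)$. By Lemma \ref{lem:res}, stable Higgs bundles with residues in the $O_i$ form a smooth stack of dimension zero. Hence $(E,c\theta)\simeq(E,\theta)$ for all $c\in\CC^*$. Since $A_\sigma$ is finite, there is a unique rational cocharacter $\mu_\sigma$ of $\operatorname{Aut}E$ for which $\theta$ has degree $-1$. This is the \emph{Hodge cocharacter}. It commutes with $A_\sigma$, and $\exp(2\pi i\mu_\sigma)\in A_\sigma$. We denote by $\varepsilon_\sigma$ the degree of the filtration that it defines.

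At $x_i$, the Hodge cocharacter is an element of $\ft_\QQ$, well defined up to the Weyl group of $M_i$. For a representation $R$ of $M_1$, let $R_\sigma=\bigoplus_pR_\sigma^p$ be the associated graded space at $x_1$, and set $h^p(R_\sigma)=\dim R^p_\sigma$. If $R$ comes from $G$, these are the Hodge numbers of the variation attached to $R$. If $R$ is an eigenspace of $t_{\alpha_1}$ in a representation of $G$, they are the Hodge numbers of the corresponding nearby cycles.

Let $\mathcal V$ be a vector bundle on the stack of bundles $E$. Let $f(E,\theta)\in\mathcal V_E$ be a section of its pull-back which is homogeneous of degree $j$ in $\theta$. As $\mu_\sigma(c)^{-1}$ carries $\theta$ to $c\theta$,
\begin{equation}\label{eq:weight}
\text{the value of $f$ at $\sigma$ has weight $-j$ for $\mu_\sigma$.}
\end{equation}

\section{Hodge numbers in terms of local monodromies}

\subsection{The formula}
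Let $k$ be a positive multiple of $m$. For a virtual character $f$ of $T$, set
\[
Q_i(f)=\sum_{w\in W}w\Bigg(f\,e^{-k\alpha_i}\,\frac{\prod_{\beta\in S_i}(1-qe^{-\beta})}{\prod_{\beta>0}(1-e^\beta)(1-qe^{-\beta})}\Bigg).
\]
This is a power series in $q$ whose coefficients are virtual characters of $G$. Let $\CT$ denote the coefficient of $e^0$. For a representation $R$ of $M_1$, define
\[
Z_k(R)=\frac{(1-q)^r}{|W|}\sum_{\kappa\in Q^\vee}\CT\Big[e^{-(k+h^\vee)\kappa}\,Q_1(\ch R^\vee)\prod_{i=2}^nQ_i(1)\prod_{\beta\in\Phi}(1-e^\beta)(1-qe^\beta)^{1+(\beta,\kappa)}\Big].
\]
Each power of $q$ receives contributions from finitely many $\kappa$. Let $\|R\|$ be the maximum of $(w\nu,\rho^\vee)$ for $w\in W$ and $\nu$ a weight of $R$.

\begin{theorem}\label{th:A}
Under Assumption \ref{ass}, and for $k>m\big(4(\rho,\rho^\vee)+\|R\|\big)$,
\[
Z_k(R)=\sum_\sigma q^{k\varepsilon_\sigma}\sum_p\dim\Hom_{A_\sigma}\big(R^p_\sigma,\chi_\sigma^{k/m}\big)\,q^p .
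\]
Here $\sigma$ runs over the solutions, and $\chi_\sigma$ is a character of $A_\sigma$, independent of $k$ and $R$, which is trivial on the centre of $G$.
\end{theorem}

\begin{corollary}\label{cor:A}
Assume moreover that there is exactly one solution $\sigma$, that $A_\sigma$ is the centre of $G$, and that the centre acts trivially on $R$. Then $Z_k(\CC)=q^{k\varepsilon_\sigma}$ and
\[
\sum_ph^p(R_\sigma)\,q^p=Z_k(R)/Z_k(\CC).
\]
\end{corollary}

The corollary applies to every irreducible rigid quasi-unipotent local system $V$ of rank $N$, twisted so as to have trivial determinant. Taking $R=(\CC^N)^{\otimes N}$ gives the $N$-th power of the Hodge polynomial of $V$.

\begin{remark}
In general, the right-hand side in Theorem \ref{th:A} equals
\[
\sum_\sigma\frac{q^{k\varepsilon_\sigma}}{|A_\sigma|}\sum_{a\in A_\sigma}\chi_\sigma(a)^{-k/m}\tr(aq^{\mu_\sigma}\mid R).
\]
Evaluations of characters at distinct semisimple classes are linearly independent, and the terms with $a=1$ have positive coefficients. So the series $Z_k(R)$ determine the set of Hodge cocharacters of all the solutions.
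\end{remark}

\subsection{Cohomology along a stratum}
We recall an argument of Teleman \cite{Tel}. Let $\cS$ be a smooth closed substack of a smooth quasi-compact stack $\cY$, with normal bundle $\cN$. Suppose given a morphism $a:[\mathbb A^1/\Gm]\times\cS\to\cS$ which is the identity over $1$. The points $a(0,s)$ carry an action of $\Gm$, and we call them \emph{graded points}. The coordinate of $\mathbb A^1$ has weight $-1$. In our applications $\cS$ classifies filtered objects and $a$ is the Rees construction, so that $\gr^p$ has weight proportional to $p$.

\begin{lemma}\label{lem:stratum}
Let $\cK$ be a perfect complex on $\cY$. Then $R\Gamma_\cS(\cY,\cK)$ has an exhaustive increasing filtration with graded pieces
\[
R\Gamma(\cS,\cK\otimes\det\cN\otimes\Sym^l\cN)[-\rk\cN],\qquad l\geq0.
\]
It vanishes if $\cN$ and $\cK\otimes\det\cN$ have negative weights at all graded points.
\end{lemma}

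\begin{proof}
The filtration comes from the powers of the ideal of $\cS$. Let $\cK'$ be a perfect complex on $\cS$ with negative weights. The identity of $R\Gamma(\cS,\cK')$ factors through the cohomology of $a^*\cK'$. The direct image of $a^*\cK'$ on $\cS$ is the weight zero part of a complex of graded modules over $\cO[\mathbb A^1]$ generated in negative weights. So it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
We compute one equivariant Euler characteristic in two ways.

\subsubsection*{Step 1: the line bundle}
Let $\cB$ be the stack of $G$-bundles on $X$ of types $\alpha_i$. Let $\cB'\to\cB$ be the bundle, with fibre $\prod M_i/B_i$, of reductions to $B_i$ at each $x_i$. The parahoric group of $\alpha_i$ has reductive quotient $M_i$, and the preimage of $B_i$ is the standard Iwahori subgroup. Hence $\cB'$ is also the bundle over $\Bun=\Bun_G(\PP^1)$, with fibre $(G/B)^n$, of reductions to $B$ at each $x_i$.

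Let $\cD$ be the positive generator of the Picard group of $\Bun$. The torus $T$ acts on its fibre at $\cO(\kappa)$ by $e^{-\kappa}$. Let $\cL$ be the tensor product, on $\cB'$, of $\cD^k$ with the line bundles attached to the characters $-k\alpha_i$ at $x_i$.

The $T$-fixed point $(\cO(\kappa),w_1,\dots,w_n)$ maps to a $T$-bundle on $X$ of degree $\delta=\kappa+\sum w_i\alpha_i$, and $T$ acts on $\cL$ there by $e^{-k\delta}$. This character is the same at all fixed points of the fibre $\prod M_i/B_i$. So $\cL$ is trivial on this fibre, hence on all fibres, and it descends to $\cB$. Every graded bundle degenerates to a $T$-bundle with the same grading. Therefore
\begin{equation}\label{eq:Lweight}
\text{a grading of $E$ acts on $\cL_E$ with weight $-k\,d(F)$,}
\end{equation}
where $F$ is the associated filtration. Since $m\delta$ lies in the root lattice, the centre acts trivially. We let $\chi_\sigma$ be the action of $A_\sigma$ on $\cL$ when $k=m$.

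\subsubsection*{Step 2: the Euler characteristic on the whole stack}
Let $\cH$ be the derived stack of Higgs bundles, that is, the spectrum over $\cB$ of $\Sym R\Gamma(\fg_E\otimes\Omega)^\vee$. Consider the perfect complexes
\[
\cA_i=R\pi_{i*}\cO,\qquad\cF=\bigotimes_i\res_i^*\cA_i,\qquad\cK=\cF\otimes\cL\otimes R^\vee .
\]
They are equivariant under scaling of $\theta$. A subscript $j$ on cohomology denotes the part of degree $j$ in $\theta$, and we argue separately for each $j$. We claim that
\begin{equation}\label{eq:index}
\sum_j\chi(\cH,\cK)_j\,q^j=Z_k(R).
\end{equation}

On $\cB'$, let $\cC$ be the homotopy fibre of $R\Gamma(\fg_E\otimes\Omega)\to\bigoplus\fm_i/\fu_i$. By base change,
\[
R\Gamma(\cH,\cK)_j=R\Gamma(\cB',\Sym^j\cC^\vee\otimes\cL\otimes R^\vee).
\]
Replacing $\fu_i$ by $\fn_i$ in the definition of $\cC$ gives the cotangent complex of $\cB'$. So there are exact triangles
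\[
\bigoplus_i(\fn_i/\fu_i)^\vee\to T_{\cB'}\to\cC^\vee,\qquad\bigoplus_i\fg/\mathfrak b\to T_{\cB'}\to T_{\Bun}.
\]
Thus $\Sym^j\cC^\vee\otimes R^\vee$ has a finite filtration whose pieces are shifts of complexes $\Sym^lT_{\Bun}$, tensored with line bundles attached to characters of $T$ at the $x_i$. We push these pieces forward to $\Bun$. By Weyl's character formula, the generating series of the characters of the resulting complexes at $\cO(\kappa)$ is
\begin{equation}\label{eq:char}
e^{-k\kappa}\,Q_1(\ch R^\vee)\prod_{i\geq2}Q_i(1)\cdot(1-q)^r\prod_{\beta\in\Phi}(1-qe^\beta)^{1+(\beta,\kappa)}.
\end{equation}
Here we used $T_{\Bun}=R\Gamma(\PP^1,\fg_E)[1]$.

Now stratify $\Bun$ by the points $\cO(\kappa)$, with $\kappa$ dominant. For fixed $j$, the $\kappa$-weights of our complexes are $-k|\kappa|^2+O(|\kappa|)$. By Lemma \ref{lem:stratum}, only finitely many strata contribute. The automorphism group of $\cO(\kappa)$ has as Levi factor the centralizer $L_\kappa$ of $\kappa$. For each root with $(\beta,\kappa)>0$, its unipotent radical contains the weight $\beta$ with multiplicity $(\beta,\kappa)+1$, and $\cN$ contains $-\beta$ with multiplicity $(\beta,\kappa)-1$. The contribution of the stratum is therefore the $L_\kappa$-invariant part of the product of \eqref{eq:char} with
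\[
\prod_{(\beta,\kappa)>0}(1-e^{-\beta})^{(\beta,\kappa)+1}\Big(\frac{-e^{-\beta}}{1-e^{-\beta}}\Big)^{(\beta,\kappa)-1}=e^{-h^\vee\kappa}\prod_{(\beta,\kappa)\neq0}(1-e^\beta).
\]
There is no sign on the right because $(2\rho,\kappa)$ is even. Weyl's integration formula for $L_\kappa$, followed by averaging over $W\kappa$, gives \eqref{eq:index}.

\subsubsection*{Step 3: unstable Higgs bundles do not contribute}
Let $\xi\neq0$ be a type as in (B). We show that $\cK$ has no local cohomology along $\cS_\xi$.

Adding an ordinary point with trivial class to $D$ embeds $\cH$ in a larger stack of Higgs bundles, as the derived zero locus of the new residue. The direct image of $\cF$ is the complex $\cF$ of the larger stack, and the stratifications are compatible. This operation thus preserves the local cohomology. So we may assume that $\deg D>(\beta,\xi)$ for all roots $\beta$, with $n$ enlarged accordingly.

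Let $\fp$ be the Lie algebra of $P(\xi)$. For $\mathfrak a=\fg$ or $\fp$, the obstruction space $\mathbb H^2(\mathfrak a_E\to\mathfrak a_E\otimes\Omega)$ at a point of $\cS_\xi$ is dual to the space of $\theta$-invariant sections of $\mathfrak a_E^\vee(-D)$. This space is zero, because all slopes are negative. Hence $\cS_\xi$ is smooth, and $\cH$ is an ordinary smooth stack near $\cS_\xi$. We now bound the $\xi$-weights at a graded point.

The normal bundle is $R\Gamma\big((\fg/\fp)_E\to(\fg/\fp)_E\otimes\Omega\big)[1]$. Its weights are negative, and by Riemann--Roch its part of weight $c<0$ has rank $(n-2)\dim\gr^c\fg$. So $\det\cN$ has weight $-(n-2)(2\rho,\xi)$. By \eqref{eq:Lweight}, $\cL$ has weight $-k|\xi|^2$.

The graded complex $\cA_i$ has a minimal equivariant free resolution on $\fm_i$. Its generators are subquotients of the spaces $H^*(M_i/B_i,\bigwedge^l(\fm_i/\fu_i)^\vee)$. Let $2\rho_i$ be the sum of $\Phi_i^+$. The weights of these exterior powers lie in the convex hull of the Weyl orbit of $2\rho_i$. By Bott's theorem, the highest weights of the cohomology have the form $w(\lambda+\rho_i)-\rho_i$ with $\lambda$ in this hull, so they are dominated by $2\rho_i$. It follows that $\res_i^*\cA_i$ has weights at most $(2\rho,\xi)$.

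Set $s=\sum_j(\beta_j,\xi)>0$. The weights of $R^\vee$ are at most $\|R\|s$, and $(\rho,\xi)\leq(\rho,\rho^\vee)s$. If $(\beta_j,\xi)>0$, then $(\omega_j,\xi)$ is positive and is the degree of a line bundle on $X$, so it is at least $1/m$. Hence $|\xi|^2=\sum_j(\beta_j^\vee,\xi)(\omega_j,\xi)\geq s/m$. Altogether, the weights of $\cK\otimes\det\cN$ are at most
\[
-k|\xi|^2+(4\rho,\xi)+\|R\|s\leq\big(-k/m+4(\rho,\rho^\vee)+\|R\|\big)s<0 .
\]
Lemma \ref{lem:stratum} gives the vanishing. Passing to the limit over the open sets $\{|\xi|\leq c\}$, we obtain $R\Gamma(\cH,\cK)_j=R\Gamma(\cH^{ss},\cK)_j$.

\subsubsection*{Step 4: the semistable locus}
A point of $\cH^{ss}$ in the support of $\cF$ has residues in the $\overline O_i$. If it were not stable, its polystable degeneration would give a reducible weak solution by (A). So it is stable, and its residues lie in the $O_i$ by \eqref{eq:euler}.

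Away from $\overline O_i\setminus O_i$, the complex $\cA_i$ is the structure sheaf of $O_i$. By Lemma \ref{lem:res}, the restriction of $\cF$ to $\cH^{ss}$ is the structure sheaf of $\coprod_\sigma BA_\sigma$. Thus
\[
R\Gamma(\cH^{ss},\cK)=\bigoplus_\sigma\Hom_{A_\sigma}(R_\sigma,\cL_\sigma).
\]
By \eqref{eq:Lweight}, $\mu_\sigma$ acts on $\Hom(R^p_\sigma,\cL_\sigma)$ with weight $-k\varepsilon_\sigma-p$. By \eqref{eq:weight}, this summand contributes in degree $k\varepsilon_\sigma+p$. Comparing with \eqref{eq:index} proves the theorem.\qed

\section{The case of a regular local monodromy}

\subsection{Behaviour of the Hodge cocharacter under change of eigenvalues}
We now drop Assumption \ref{ass}. The singular points are $x_0,x_1,\dots,x_n$ ($n\geq2$). We fix classes $C_1,\dots,C_n$, and $m$ as before, such that
\[
\sum_{i=1}^n\dim C_i=\dim G+r .
\]
The class $C_0$ varies among regular quasi-unipotent classes. Every irreducible solution is then rigid, and every rigid solution with a regular local monodromy arises in this way.

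Let $\Lambda$ be the union of $\Phi$ and of the orbits $W\omega_j$. The hyperplanes $(\nu,\alpha)\in\frac1m\ZZ$, for $\nu\in\Lambda$, cut $\ft_\RR$ into \emph{chambers}. We call $\alpha\in\ft_\QQ$ \emph{generic} if it lies in a chamber. For such $\alpha$, let $\Sigma(\alpha)$ be the set of solutions for which $C_0$ is the class of $t_\alpha$. They are irreducible, and their Hodge cocharacters at $x_0$ are well-defined elements of $\ft_\QQ$.

\begin{theorem}\label{th:B}
The finite sets $\Sigma(\alpha)$ are canonically identified with one another. Call their elements \emph{branches}, and let $\mu_s(\alpha)$ be the Hodge cocharacter of the branch $s$.
\begin{enumerate}
\item For each branch there are finitely many triples $(\nu_j,\gamma_j,c_j)$, where $\nu_j\in\QQ^*\Lambda$, $\gamma_j\in\QQ/\ZZ$ and $c_j\in\QQ_{>0}$, such that for all generic $\alpha$
\begin{equation}\label{eq:zigzag}
\mu_s(\alpha)=\sum_{\beta>0}b\big((\beta,\alpha)\big)\beta^\vee-\sum_jc_j\,b\big((\nu_j,\alpha)-\gamma_j\big)\nu_j .
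\end{equation}
They satisfy
\begin{equation}\label{eq:anomaly}
\sum_jc_j(\nu_j,x)\nu_j=hx\quad(x\in\ft),\qquad\text{hence}\quad\sum_jc_j|\nu_j|^2=|\Phi| .
\end{equation}
\item Call the hyperplanes $(\nu_j,\alpha)\in\gamma_j+\ZZ$ the \emph{walls} of $s$. If $\alpha\in\ft_\QQ$ is regular and lies on no wall of $s$, there is an irreducible solution with local monodromy $t_\alpha$ and Hodge cocharacter \eqref{eq:zigzag}.
\item Let $\sigma$ be an irreducible solution whose local monodromy at $x_0$ is regular, with semisimple part $t_\alpha$. Let $\alpha'$ be generic, in a chamber whose closure contains $\alpha$. Then $\mu_\sigma$ is conjugate to $\mu_s(\alpha')$ for some branch $s$.
\item Assume that there is exactly one branch. Then the $\nu_j$ can be taken to be primitive weights, and the walls with their multiplicities $c_j$ are $W$-invariant. For regular $\alpha\in\ft_\QQ$, an irreducible solution exists if and only if $\alpha$ lies on no wall, and it is then unique. If moreover the solution has central centralizer for one generic $\alpha$, each $c_j\nu_j$ is a coweight.
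\end{enumerate}
\end{theorem}

\subsection{Branches}\label{ss:branches}
We let the residue at $x_0$ vary. Let $\alpha$ be regular. The fibre at $x_0$ of a bundle of type $\alpha$ reduces canonically to a $T$-torsor $\cT$, and the residue of a Higgs field there is an element $\lambda\in\ft$. A filtration of type $\omega_j$ is split at $x_0$ by some $\nu\in W\omega_j$, and its degree lies in $(\nu,\alpha)+\frac1m\ZZ$. So semistability implies stability when $\alpha$ is generic. If the filtration is invariant and the other residues are nilpotent, the residue theorem applied to $\omega_j(\theta)$ gives
\begin{equation}\label{eq:residue}
(\nu,\lambda)=0 .
\end{equation}

For generic $\alpha$, let $\cM(\alpha)$ be the reduced stack of stable Higgs bundles of types $\alpha,\alpha_1,\dots,\alpha_n$, with residue in $\overline O_i$ at $x_i$ for $i\geq1$.

\begin{lemma}\label{lem:cover}
The stack $\cM(\alpha)$ is a finite gerbe over $\Sigma(\alpha)\times\ft$, the second projection being $\lambda$. A Higgs bundle lying over $\{\sigma\}\times\ft$ has a transversal filtration whose associated graded object is the graded Higgs bundle of $\sigma$.
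\end{lemma}

\begin{proof}
By Lemma \ref{lem:res}, the locus where the residues lie in given orbits $O'_i\subset\overline O_i$ is smooth over $\ft$, of relative dimension $\sum(\dim O_i'-\dim O_i)$. Stabilizers are finite, so this locus is empty unless all $O_i'=O_i$. Thus $\cM(\alpha)$ is \'etale and separated over $\ft$. It is therefore a finite gerbe over a space $M$ which is \'etale and separated over $\ft$. By (A), the fibre of $M$ over $0$ is $\Sigma(\alpha)$.

The local section of $M$ through $\sigma$ extends to all of $\ft$ by scaling $\theta$, and its image is a connected component. By (C), $(E,c\theta)$ has a limit in $\cM(\alpha)$ as $c\to0$. Hence there are no other components.

After a finite cover, the family $(E,c\theta)$ extends over $\mathbb A^1$. The action of $\Gm$ extends as well, since the scheme of isomorphisms between two stable families is finite. The Rees construction then gives the filtration.
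\end{proof}

We next compare different values of $\alpha$. Given a reduction of $E$ on the formal disc at $x_0$ to a Levi subgroup $L\supset T$, and $\delta\in\ft_\QQ$ central in $L$, we can twist $E$ at $x_0$ by $\cO(\delta x_0)$. The result $E(\delta)$ has type $\alpha+\delta$ and equals $E$ away from $x_0$. When $\alpha+\delta$ is regular, the torsor $\cT$ is unchanged up to a constant twist. We use this operation in three situations. Below, $H$ runs over the hyperplanes $\nu^\perp\subset\ft$ with $\nu\in\Lambda$, and $\ft^\circ$ is their complement.

\begin{enumerate}
\item[(i)] If $\alpha$ and $\alpha+\delta$ lie in the same alcove, they have the same Iwahori group. So $E(\delta)$ does not depend on the choice of a formal $T$-reduction. If they lie in the same chamber, stability is preserved and $\cM(\alpha)\simeq\cM(\alpha+\delta)$.
\item[(ii)] If $\lambda\in\ft^\circ$, there is a unique formal $T$-reduction which extends $\cT$ and in which $\theta$ is $\ft$-valued. It is found order by order, because $\operatorname{ad}\lambda$ is invertible on $\fg/\ft$. Stability is automatic by \eqref{eq:residue}. So $\cM(\alpha)\simeq\cM(\alpha+\delta)$ over $\ft^\circ$, for all generic $\alpha$ and $\alpha+\delta$.
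\item[(iii)] If $\delta\in H$, the isomorphism of (ii) extends over the complement of the hyperplanes other than $H$.
\end{enumerate}

To prove (iii), let $L$ be the centralizer of $H$. On this open set $\operatorname{ad}\lambda$ is invertible on $\fg/\mathfrak l$, which gives a unique formal $L$-reduction extending $\cT$ and containing $\theta$. Given an invariant filtration of type $\omega_j$, we can perform the order by order construction inside its parabolic subgroup. Twisting therefore changes its degree by $(\nu,\delta)$. By \eqref{eq:residue} we have $\nu^\perp=H$, so the degree is unchanged and stability is preserved.

These isomorphisms agree where they are simultaneously defined. They are transitive and commute with scaling. By Lemma \ref{lem:cover}, (ii) identifies the sets $\Sigma(\alpha)$, and the group $A_\sigma$ is constant along a branch.

\begin{lemma}\label{lem:special}
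Let $\alpha\in\ft_\QQ$ lie in the closure of the chamber of a generic $\alpha'$.
\begin{enumerate}
\item An element of $\Sigma(\alpha')$ gives a semistable Higgs bundle of type $\alpha$ with nilpotent residue at $x_0$, and a Borel subalgebra containing this residue. It is determined by these data.
\item A stable Higgs bundle of type $\alpha$, with regular nilpotent residue at $x_0$ and residues in the $O_i$ elsewhere, comes from exactly one element of $\Sigma(\alpha')$. The two have the same automorphism group and conjugate Hodge cocharacters.
\end{enumerate}
\end{lemma}

\begin{proof}
The Iwahori group of $\alpha'$ is the preimage of a Borel subgroup of the reductive quotient of the parahoric group of $\alpha$. The residue vanishes for $\alpha'$ exactly when, for $\alpha$, it lies in the nilradical of this Borel subgroup. The degree of a filtration of type $\omega_j$ is affine on the closed alcove, with gradient in $\Lambda$. This gives (1).

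In (2) the Borel subalgebra is unique, so automorphisms and the grading preserve it. The degrees at $\alpha$ of the invariant filtrations of type $\omega_j$ are negative with bounded denominators. They therefore remain negative near $\alpha$.
\end{proof}

\subsection{Convexity}
The following is a form, for $G$-bundles, of the extremal property of Simpson's filtration (compare \cite{Sim10,CW}).

\begin{lemma}\label{lem:max}
Let $F,F'$ be transversal filtrations of a Higgs bundle, with $\gr_F$ stable. Then $d(F')\leq d(F)$, with equality only if $F'=F$.
\end{lemma}

\begin{proof}
Filter $\gr_F\fg_E$ by the subsheaves $\bigoplus_pF'^{\,p+c}\gr_F^p\fg_E$, $c\in\QQ$. Generically, $F$ and $F'$ are split by cocharacters $\eta,\eta'$ of one maximal torus, and this filtration is the one defined by $\eta'-\eta$. Its saturation is thus a filtration $F''$ of $\gr_FE$, which is invariant by transversality. Saturation does not decrease degrees, so
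\[
2h^\vee\big(d(F')-d(F)\big)=\sum_{p,p'}(p'-p)\deg\gr^{p'}_{F'}\gr_F^p\fg_E\leq2h^\vee d(F'').
\]
By stability, $d(F'')<0$ unless $\eta=\eta'$.
\end{proof}

Fix a branch $s$ and a point of it over some $\lambda\in\ft^\circ$. Twisting as in (ii) gives Higgs bundles $(E_\alpha,\theta)$ for all $\alpha\in\ft_\QQ$, with the same generic fibre. For a transversal filtration $F$ of this generic fibre, let $d_F(\alpha)$ be its degree on $E_\alpha$.

\begin{lemma}\label{lem:kink}
The function $d_F$ extends continuously to $\ft_\RR$ and is affine on each alcove. Its gradient is the element $\mu_F\in\ft_\QQ$ which splits $F$ at $x_0$. When $(\beta,\alpha)$ increases through an integer, the gradient jumps by $-c\beta^\vee$ with $0\leq c\leq1$.
\end{lemma}

\begin{proof}
On a closed alcove, all the $E_\alpha$ come from one Iwahori torsor. By the Iwasawa decomposition, we can trivialize this torsor near $x_0$ so that $F$ is split by a cocharacter $\mu_F$ of $T$. Twisting by $\delta$ then adds $(\mu_F,\delta)$ to the degree. This proves the first two assertions.

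Let $\alpha$ be a general rational point of the face between two alcoves. The centralizer $M$ of $t_\alpha$ has roots $\pm\beta$, and the two alcoves correspond to the two Borel subgroups $B^\pm\supset T$ of $M$. Put $c=|(\beta,\mu_F)|$. If $c=0$ there is no jump. Otherwise $F$ defines a Borel subgroup $B_F$ of $M$, and there is no jump if $B_F=B^\pm$.

In the remaining case $B_F$ is opposite to both $B^\pm$. Then $(\beta,\mu_F)$ passes from $c$ to $-c$, so the jump is $-c\beta^\vee$. The residue $\lambda$ lies in no Borel subalgebra of $\fm$ other than those of $B^\pm$. So it has a nonzero image in $\gr_F^{-c}\fm$, and transversality forces $c\leq1$.
\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{th:B}(1)]
Write $\varepsilon_s(\alpha)$ for the invariant $\varepsilon_\sigma$ of the branch. By Lemmas \ref{lem:cover} and \ref{lem:max},
\[
\varepsilon_s(\alpha)=\max_Fd_F(\alpha)
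\]
for generic $\alpha$, and the maximum is attained at a unique $F_\alpha$. By (i), $F_\alpha$ depends only on the chamber. Hence $\varepsilon_s$ extends to a continuous piecewise affine function whose gradient is $\mu_s$. In particular, the jump of $\mu_s$ across a face is normal to that face.

Let $g(\alpha)$ be the first sum in \eqref{eq:zigzag}. It jumps by $-\beta^\vee$ when $(\beta,\alpha)$ increases through an integer. Beyond a face of the chamber of $\alpha$ we have $\varepsilon_s\geq d_{F_\alpha}$. So, by Lemma \ref{lem:kink}, every jump of $\mu_s-g$ is a nonnegative multiple of the normal vector pointing in the direction of crossing.

We now show that the jump is constant along each hyperplane of the arrangement. Let $\chi$ be a weight divisible by $|A_\sigma|$. The line bundle $\chi(\cT)$ on $\cM(\alpha)$ descends to a $\Gm$-equivariant line bundle on $\{s\}\times\ft$. This has a nowhere vanishing homogeneous section $f_\alpha$, whose degree is $-(\chi,\mu_s(\alpha))$ by \eqref{eq:weight}.

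Fix a generic $\alpha_*$. Through (ii), $f_\alpha/f_{\alpha_*}$ is an invertible function on $\ft^\circ$, hence a monomial in the equations of the hyperplanes $H$. Let $a_H(\alpha)$ be its order along $H$. Comparing degrees gives
\[
(\chi,\mu_s(\alpha))=(\chi,\mu_s(\alpha_*))-\sum_Ha_H(\alpha).
\]
By (i), $a_H$ is constant on chambers. By (iii), it depends only on $\alpha$ modulo $H$. So it jumps only across hyperplanes parallel to $H$, and by a constant amount along each of them. The same then holds for $\mu_s$ and for $\mu_s-g$.

The stack $\cM(\alpha)$ and the torsor $\cT$ depend only on $\alpha$ modulo $Q^\vee$, compatibly with twisting. So $Q^\vee$ permutes the branches. The functions $\varepsilon_s$ and $\mu_s$ are periodic under the stabilizer $Q_s$ of $s$, which has finite index.

The hyperplanes across which $\mu_s-g$ jumps form finitely many $Q_s$-orbits. Write each orbit as $(\nu_j,\alpha)\in\gamma_j+\ZZ$, and the jump as $c_j\nu_j$ with $c_j>0$. The difference of the two sides of \eqref{eq:zigzag} has no jumps and has a constant derivative. It is thus affine and periodic, hence constant. The vanishing of its derivative is \eqref{eq:anomaly}. Finally, $b$ has mean zero, and so does $\mu_s$, being the gradient of a continuous periodic function. So the constant is zero.
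\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}(2) and (3)]
Let $\alpha$ be regular and on no wall. Then $\varepsilon_s$ is affine near $\alpha$. For a nearby generic $\alpha'$, the function $d_{F_{\alpha'}}$ is affine near $\alpha$ and agrees with $\varepsilon_s$ on an open set, hence on a neighbourhood of $\alpha$. By the uniqueness in Lemma \ref{lem:max}, $F=F_{\alpha'}$ is independent of $\alpha'$.

So $\gr_F$ is stable for all nearby generic $\alpha'$. The degree of an invariant filtration of $\gr_F$ of type $\omega_j$ is a nonconstant affine function which is negative at all these points. It is therefore negative at $\alpha$. Thus $\gr_F$ is stable for $\alpha$, and (2) follows from (A). Assertion (3) is Lemma \ref{lem:special}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}(4)]
Here $Q_s=Q^\vee$, so the $\nu_j$ constructed above are primitive weights. The solution depends only on the class of $t_\alpha$. Hence $\mu_s$ is $W$-equivariant, and so is $g$.

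Uniqueness follows from Lemma \ref{lem:special}(2). If a regular $\alpha$ carries an irreducible solution, its graded Higgs bundle stays stable near $\alpha$. Then $\mu_s$ is constant near $\alpha$, so $\alpha$ lies on no wall. Lastly, if $A_\sigma$ is central, then $\mu_s$ takes values in the coweight lattice by \S\ref{ss:hodge}. The jumps of $\mu_s-g$ lie in this lattice too.
\end{proof}

\section{Examples}

\subsection{Hypergeometric local systems}
Let $G=\mathrm{SL}_N$ with $N\geq3$. Let $C_1$ be regular semisimple, and let $C_2$ be the class of a scalar multiple of a pseudo-reflection. Write $\alpha=(a_1,\dots,a_N)$. By Levelt's theorem \cite{BH} there is one branch, and the walls are $a_j\in\gamma_l+\ZZ$ for $1\leq j,l\leq N$, where the $\gamma_l$ are determined by $C_1$ and $C_2$.

Each of these $N^2$ families has a positive integer multiplicity, and $|\nu|^2=(N-1)/N$. By \eqref{eq:anomaly} all multiplicities equal $1$. With $a_j$ and $\gamma_l$ reduced to $[0,1)$, Formula \eqref{eq:zigzag} becomes
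\[
\mu_j=\#\{l:\gamma_l<a_j\}-\#\{l:a_l<a_j\}+\text{constant}.
\]
This is the formula of Corti--Golyshev and Fedorov \cite{CG,Fed}.

\subsection{Physically rigid families of type $E$}
\begin{proposition}\label{prop:E}
Let $G$ be of type $E_6$, $E_7$ or $E_8$. Assume that for one generic $\alpha$ there is exactly one solution, and that its centralizer is central. Then the pairs $(\nu_j,\gamma_j)$, each repeated $c_j$ times, form one of the following lists:
\begin{enumerate}
\item all $(\beta,\gamma)$ with $\beta>0$, for a fixed $\gamma\in\{0,\frac12\}$;
\item in type $E_6$, all $(\nu,\gamma)$ and $(\nu,\gamma')$, where $\nu$ runs over the $27$ weights of a minuscule representation, for fixed $\gamma,\gamma'$;
\item in type $E_7$, all $(\nu,\gamma)$, $(\nu,-\gamma)$ and $(\nu,\gamma')$, where $\nu$ runs over the $56$ minuscule weights up to sign, for fixed $\gamma$ and $\gamma'\in\{0,\frac12\}$.
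\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{th:B}(4), the $c_j$ are integers, and the list is $W$-invariant once $(\nu,\gamma)$ is identified with $(-\nu,-\gamma)$. We have $\sum c_j|\nu_j|^2=72$, $126$, $240$ respectively. The positive roots, taken once, account for the whole sum. The minuscule weights contribute $27\cdot\frac43=36$ for $E_6$, and $28\cdot\frac32=42$ for $E_7$. Any other orbit of primitive weights has more elements than $\Phi$ and consists of vectors of square length at least $2$, so it contributes too much. When $-\nu\in W\nu$, the shifts attached to $\nu$ are stable under $\gamma\mapsto-\gamma$.
\end{proof}

\subsection{An $E_8$-local system with minimal Hodge filtration}
Let $G$ be of type $E_8$. Let $C_1$ be the class of involutions with centralizer of type $D_8$, and let $C_2$ be the unipotent class $4A_1$. Both have dimension $128$, and $(\Ad g-1)^4=0$ for $g\in\overline C_2$. When $C_0$ is the regular unipotent class, there is exactly one solution, and it is Zariski dense \cite[Th.~1.2]{GM}. This is the local system of Yun \cite{Yun}.

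\begin{theorem}\label{th:E8}
Let $\alpha\in\ft_\QQ$ be regular, and let $C_0$ be the class of $t_\alpha$. An irreducible solution exists if and only if no root takes the value $-1$ on $t_\alpha$. It is then unique, and its Hodge cocharacter is
\[
\mu(\alpha)=-\frac12\sum_{\beta>0}\sgn\big(\sin2\pi(\beta,\alpha)\big)\,\beta^\vee .
\]
If $t_\alpha$ has odd order, the monodromy is Zariski dense in $G$.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{lem:dim}
Let $(g_0,g_1,g_2)$ be an irreducible triple with product one in an almost simple group $G'$. Assume that $(\Ad g_1)^2=1$ and $(\Ad g_2-1)^4=0$. Then $g_0$ is regular, the classes of $g_1$ and $g_2$ have dimension $\frac12(\dim G'+\rk G')$, and $\Ad g_1$ is a split involution.
\end{lemma}

\begin{proof}
The classes of $g_1$ and $g_2$ are spherical, the latter by \cite{Pan}. So their dimensions are at most $\frac12(\dim G'+\rk G')$. The class of $g_0$ has dimension at most $\dim G'-\rk G'$. By \eqref{eq:euler} the three bounds are attained, and only a split involution attains its bound.
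\end{proof}

\begin{lemma}\label{lem:yun}
Every weak solution with $g_0$ unipotent is Yun's local system.
\end{lemma}

\begin{proof}
By \eqref{eq:euler} it suffices to exclude reducible weak solutions. Semisimplifying one, we obtain a weak solution which is irreducible in a proper Levi subgroup $L$. Since $g_0$ and $g_2$ are unipotent, it lies in the simply connected group $[L,L]$. This group is nontrivial because $g_1\neq1$.

By Lemma \ref{lem:dim}, the split involution of each simple factor is inner. So the factor has type $A_1$, $D_4$, $D_6$ or $E_7$. The component of $g_1$ in it is conjugate to $\exp(\pi i\rho^\vee)$ modulo the centre, which has exponent $2$. Since $g_1^2=1$, the element $\rho^\vee$ of the factor lies in its coroot lattice. This leaves only $D_4$.

So $[L,L]=\mathrm{Spin}_8$. All noncentral involutions of this group are conjugate to $\beta^\vee(-1)$, with $\beta$ a root. But the centralizer of $\beta^\vee(-1)$ in $G$ has type $A_1E_7$, a contradiction.
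\end{proof}

\begin{proof}[Proof of Theorem \ref{th:E8}]
Apply Lemma \ref{lem:special} at $\alpha=0$. By Lemma \ref{lem:yun}, there is exactly one branch, and its centralizer is trivial. So we are in case (1) of Proposition \ref{prop:E}. The value $\gamma=0$ would give $\mu=0$, hence $\theta=0$, whereas the residue at $x_2$ is nonzero. Thus $\gamma=\frac12$. Since $b(x)-b(x-\frac12)=-\frac12\sgn(\sin2\pi x)$ for $x\notin\frac12\ZZ$, Theorem \ref{th:B} gives everything except density.

Let $G'$ be the Zariski closure of the monodromy. Its identity component contains $g_2$, so its group of components is generated by $g_1$, and also by $g_0$. If $g_0$ has odd order, $G'$ is therefore connected. It is semisimple by irreducibility.

Lift the triple to the simply connected cover of $G'$, with $g_2$ unipotent. By Lemma \ref{lem:dim}, Theorem \ref{th:B} applies to each simple factor, and there is at least one branch. Lemma \ref{lem:special}(1) and (A) then give, in each factor, a weak solution with $g_0$ unipotent. Hence $G'$ contains a weak solution with $g_0$ unipotent. By Lemma \ref{lem:yun}, $G'=G$.
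\end{proof}

\begin{corollary}
For $\alpha=\rho/31$, the solution is Zariski dense in $E_8$ and has rational traces. Its Hodge numbers in the adjoint representation are
\[
\begin{array}{|c||c|c|c|c|c|}
\hline
p&-2&-1&0&1&2\\
\hline
h^p&14&64&92&64&14\\
\hline
\end{array}
\]
\end{corollary}

\begin{proof}
The marks of the affine diagram of $E_8$ have sum $30$, and only one of them equals $1$. So there is a unique regular class of order $31$. All three classes are thus stable under $\operatorname{Aut}\CC$, and the traces are rational by uniqueness.

Let $I$ be the set of roots of height at least $16$, and let $\tau$ be their sum. By Theorem \ref{th:E8}, $\mu=\tau-\rho$. The set $I$ defines an abelian ideal of the Borel subalgebra, so $|\tau|^2+2(\rho,\tau)=60|I|$ by Kostant's theorem \cite{Kos}. We have $|\rho|^2=620$, and the exponents larger than $15$ are $17,19,23,29$. Hence
\[
|\mu|^2=620-4\sum_{\beta\in I}(\operatorname{ht}\beta-15)=620-4(3+10+36+105)=4 .
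\]
So $\mu$ is conjugate to $(2,0,\dots,0)$ in the usual coordinates. Counting roots according to their first coordinate gives the table.
\end{proof}

Every coefficient of the highest root of $E_8$ is at least $2$. So no nonzero cocharacter defines a filtration of the adjoint representation with fewer than five steps.

\end{document}
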